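\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proofof}[1]{\noindent{\it Proof of #1.}}{\hfill$\square$\\\mbox{}}

\def\mz{{\mathbb{Z}}}
\def\mr{{\mathbb{R}}}
\def\me{{\mathbb{E}}}
\def\Vol{\mathrm{Vol}}
\def\conv{\mathrm{conv}}

\begin{document}

\title[Covering radius bound for lattice simplices]
{Covering radius bound for lattice simplices with several interior lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a $d$-dimensional lattice simplex with $k\ge 1$ interior lattice points has covering radius at most $\frac{d-1}{2}+\frac1{k+1}$. This sharp bound was conjectured for all lattice polytopes by Codenotti, Santos and Schymura, and for $k\ge 2$ it was known only up to dimension two. The bound is also proved for every lattice polytope with more than $4^d$ interior lattice points, so in each dimension only finitely many polytopes remain undecided. The conjectured description of the extremal polytopes is disproved for every $k$. The main tool is a comparison of normal forms in a finite abelian group.
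\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P\subset\mr^d$ be a $d$-dimensional {\it lattice polytope}, that is, a polytope with vertices in $\mz^d$. Its {\it covering radius} is
\[\mu(P):=\min\{\lambda\ge 0\colon \lambda P+\mz^d=\mr^d\}.\]
Equivalently, $\mu(P)$ is the largest $\lambda$ for which some translate of $\lambda P$ has no interior lattice point. The definition makes sense for any convex body and any lattice, and $\mu$ is the last of the covering minima of Kannan and Lov\'asz \cite{kannan-lovasz}. We write $k(P)$ for the number of interior lattice points of $P$.

One always has $\mu(P)\le d$, but interior lattice points force smaller values. The {\it terminal simplex} $T_d:=\conv(e_1,\dots,e_d,-e_1-\dots-e_d)$ has one interior lattice point, and $\mu(T_d)=\frac d2$ by Proposition 4.9 in \cite{gonzalez-schymura}. The {\it direct sum} of two polytopes containing the origin is $P\oplus Q:=\conv(P\times\{0\}\cup\{0\}\times Q)$, and $\mu(P\oplus Q)=\mu(P)+\mu(Q)$ by Corollary 2.2 in \cite{css}. Hence $T_{d-1}\oplus[0,k+1]$ is a simplex with $k$ interior lattice points and covering radius $\frac{d-1}2+\frac1{k+1}$. Conjecture D of Codenotti, Santos and Schymura \cite{css} predicts a positive answer to both parts of the following question.

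\begin{question}\label{question:main}
Let $P$ be a $d$-dimensional lattice polytope with $k=k(P)\ge 1$.
\begin{itemize}
\item[(a)] Is it true that $\mu(P)\le \frac{d-1}2+\frac1{k+1}$?
\item[(b)] Does equality imply that $P$ is obtained from terminal simplices and the segment $[0,k+1]$ by direct sums and translations?
\end{itemize}
\end{question}

In \cite{css} the conjecture is proved for $d=2$, and for $d=3$, $k=1$. For $k\ge 2$ and $d\ge 3$ we know of no earlier proof, even for tetrahedra.

Our subject is the case $k\ge 2$. The case $k=1$ of the inequality is needed as an auxiliary step, and is derived in Corollary~\ref{cor:half}. The main result, Theorem~\ref{thm:main}, answers part (a) affirmatively for all lattice simplices, for every $d$ and $k$, and gives a criterion for equality. Corollary~\ref{cor:equality} answers part (b) negatively for every $k$. For arbitrary lattice polytopes, Theorem~\ref{thm:polytopes} proves the inequality when $k>4^d$, and also when $k\ge3$ and the interior lattice points are collinear. Thus in each dimension the inequality holds with at most finitely many exceptions. We do not settle part (a) completely: for $d\ge 3$ it remains open in general for non-simplices with $2\le k\le 4^d$.

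The use of normal forms is suggested by the work of Domokos \cite{domokos} on separating invariants of finite abelian groups. There a group element is written in a normal form with bounded non-negative coefficients, and is measured by the sum of these coefficients. The extremal case is analysed by comparing the normal forms of successive multiples of one element, and the relation group is examined separately on each set of coordinates. Our argument has similar steps, in the finite abelian group attached to a lattice simplex. In Section~\ref{sec:characterization} the covering radius is expressed through the coefficient sums of normal forms. In Section~\ref{sec:simplices} we follow the change of the normal form when an interior lattice point is subtracted, and then pass to a minimal set of coordinates on which two interior lattice points differ. Section~\ref{sec:polytopes} deals with general polytopes.

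Some further sources should be named. The coefficient sum is a shifted version of the age of Ito and Reid \cite{ito-reid}, and its mean value is essentially the second coefficient of an Ehrhart polynomial. Covering radii of simplices are related to diameters of abelian Cayley digraphs in \cite{marklof-strombergsson}. In Lemmas~\ref{lemma:square} and \ref{lemma:weighted} a mean value is found by squaring a stationary quantity. This is the classical derivation of the Pollaczek--Khinchine formula for queues, see \cite{kendall}. The counterexample to part (b) comes from an exact covering system that cannot be produced by repeatedly splitting residue classes, and such systems go back to Porubsk\'y \cite{porubsky}. For recent bounds on the covering minima of terminal simplices, which concern the case $k=1$, see \cite{krivokuca}.

\section{Characterization of the covering radius by ages}\label{sec:characterization}

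For a convex body $K$ of dimension $d$ set
\[\theta(K):=\mu(K)-\frac{d-1}2,\]
so that Question~\ref{question:main}~(a) asks whether $\theta(P)\le\frac1{k+1}$. A body parallel to a rational subspace $U$ is always measured with respect to $U\cap\mz^d$. In particular, a segment of lattice length $L$ has $\theta=\frac1L$, and a point has $\theta=\frac12$.

We write $\Vol$ for the normalized volume of a lattice polytope in its own affine span, so unimodular simplices have volume $1$. For a facet $F$ of $P$, let $\ell_F$ be the affine function that vanishes on $F$, is non-negative on $P$, and maps $\mz^d$ onto $\mz$. Its value is the {\it lattice distance} from $F$. Put
\[\sigma(P):=\frac1{\Vol(P)}\sum_F\Vol(F),\]
where $F$ runs over the facets of $P$.

Now let $S$ be a lattice simplex of dimension $d\ge 1$ with vertices $v_i$, where $i\in I=\{0,\dots,d\}$. Let $F_i$ be the facet opposite to $v_i$. Set $h_i:=\ell_{F_i}(v_i)=\Vol(S)/\Vol(F_i)$, so $\sigma(S)=\sum_i 1/h_i$. For $y\in\mr^I$ write $|y|:=\sum_i y_i$. The group
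\[\Lambda:=\Big\{y\in\mr^I\colon \sum_i y_i(v_i,1)\in\mz^{d+1}\Big\}\]
contains $\mz^I$, and $G:=\Lambda/\mz^I$ is a finite abelian group of order $\Vol(S)$. We have $|y|\in\mz$ for $y\in\Lambda$, and the $i$th coordinates of the elements of $\Lambda$ form the group $\frac1{h_i}\mz$.

For real $t$, denote by $\langle t\rangle\in(0,1]$ and $\{t\}\in[0,1)$ the representatives of $t$ modulo $\mz$. The {\it normal form} of an element of $\mr^I/\mz^I$ is its representative $y\in(0,1]^I$, and $|y|$ is its {\it age}. By a {\it coset} we mean a coset $X$ of $G$ in $\mr^I/\mz^I$, identified with the set of its normal forms. The ages in $X$ are congruent modulo $\mz$, and we denote the smallest of them by $m(X)$. We call $X$ {\it aligned} if $h_iy_i\in\mz$ for all $y\in X$ and $i\in I$.

\begin{theorem}\label{thm:ages}
\begin{itemize}
\item[(i)] For a lattice simplex $S$, the number $\mu(S)+1$ is the maximum of $m(X)$ over all cosets $X$. The maximum is attained at an aligned coset.
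\item[(ii)] Every lattice polytope $P$ of positive dimension satisfies $\theta(P)\le\frac12\sigma(P)$.
\end{itemize}
\end{theorem}

Two observations are needed for the proof.

\begin{lemma}\label{lemma:translate}
Let $\xi\in\mr^d$ and $\lambda>0$, and let $X$ be the coset of the vector $x$ defined by $\sum_i x_i(v_i,1)=(\xi,\lambda)$. Then all ages in $X$ are congruent to $\lambda$ modulo $\mz$. The set $\xi+\mz^d$ meets the interior of $\lambda S$ if and only if $m(X)\le\lambda$.
\end{lemma}

\begin{proof}
The first claim holds because $|x|=\lambda$. The points of $\xi+\mz^d$ in the interior of $\lambda S$ correspond to the vectors $y\in x+\Lambda$ with positive coordinates and $|y|=\lambda$. The normal form of such a vector has age at most $\lambda$. Conversely, from a normal form $y\in X$ with $|y|\le\lambda$ we get such a vector by adding the non-negative integer $\lambda-|y|$ to one coordinate.
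\end{proof}

\begin{lemma}\label{lemma:mean}
The average age in the coset of $x\in\mr^I$ is
\[\frac{d+1}2+\sum_{i\in I}\frac{\langle h_ix_i\rangle-\frac12}{h_i}.\]
For an aligned coset this equals $\frac12(d+1+\sigma(S))$.
\end{lemma}

\begin{proof}
The $i$th coordinate of the normal form is equidistributed over the numbers $(\langle h_ix_i\rangle+j)/h_i$ with $j=0,\dots,h_i-1$. Take the average and sum over $i$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:ages}}
(i) Apply Lemma~\ref{lemma:translate} to a translate of $\mu(S)S$ without interior lattice points. This gives a coset with $m(X)\ge\mu(S)+1$. Conversely, a coset with $m(X)>1$ arises from a pair $(\xi,\lambda)$ with $\lambda=m(X)-1$, and then $\lambda\le\mu(S)$ by the same lemma. Finally, replacing each $x_i$ by $\lceil h_ix_i\rceil/h_i$ produces an aligned coset and does not decrease any coordinate of any normal form.

(ii) Triangulate $P$ into lattice simplices and fix $\lambda>\frac12(d-1+\sigma(P))$. For a facet $W$ of a simplex $S$ of the triangulation, let $\ell_{W,S}$ be the linear form on $\mr^{d+1}$ whose restriction to $\mr^d\times\{1\}$ is the lattice distance from $W$ in $S$. Take $\xi\in\mr^d$ such that none of the numbers $\ell_{W,S}(\xi,\lambda)$ is an integer. Such points $\xi$ are dense.

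Each $S$ has a coset $X_S$ belonging to $(\xi,\lambda)$. By Lemma~\ref{lemma:mean}, the sum of its $\Vol(S)$ ages is
\[\frac{d+1}2\Vol(S)+\sum_W\Vol(W)\Big(\langle\ell_{W,S}(\xi,\lambda)\rangle-\frac12\Big).\]
Add these expressions over all $S$. An interior wall $W$ occurs twice, with opposite linear forms. Its two terms cancel, since $\langle t\rangle+\langle-t\rangle=1$ for $t\notin\mz$. A wall in the boundary of $P$ contributes at most $\frac12\Vol(W)$.

So the average of all these ages is at most $\frac12(d+1+\sigma(P))<\lambda+1$. The ages are congruent to $\lambda$, hence $m(X_S)\le\lambda$ for some $S$. By Lemma~\ref{lemma:translate} we have $\xi\in\lambda P+\mz^d$. This set is closed, so it is all of $\mr^d$.
\end{proofof}

\begin{corollary}\label{cor:half}
If the lattice polytope $P$ has an interior lattice point, then $\theta(P)\le\frac12$.
\end{corollary}

\begin{proof}
This is clear for a point. Otherwise, decomposing $P$ into pyramids with apex at an interior lattice point $p$ gives
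\begin{equation}\label{eq:pyramids}
\Vol(P)=\sum_F\Vol(F)\ell_F(p).
\end{equation}
Since $\ell_F(p)\ge1$, we have $\sigma(P)\le 1$.
\end{proof}

For a rational subspace $U$, denote by $P/U$ the image of $P$ in $\mr^d/U$. It is a lattice polytope with respect to the image of $\mz^d$, and interior lattice points of $P$ map to interior lattice points of $P/U$. Suppose that $Q\subset P$ is a convex body whose affine span is a translate of $U$. Lemma 2.1 in \cite{css}, together with the translation invariance and monotonicity of $\mu$, gives $\mu(P)\le\mu(Q)+\mu(P/U)$. In our notation this reads
\begin{equation}\label{eq:projection}
\theta(P)\le\theta(Q)+\theta(P/U)-\frac12.
\end{equation}

\section{Bounds for simplices}\label{sec:simplices}

Throughout this section $S$ is a lattice simplex of dimension $d\ge1$ with $k=k(S)\ge 1$. In barycentric coordinates its interior lattice points form the set
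\[A:=\{p\in\Lambda\colon |p|=1,\ p_i>0\text{ for all }i\in I\}.\]
For $p\in A$ we have $0<p_i<1$, and the positive integer $h_ip_i$ is the lattice distance of $p$ from $F_i$.

Using Theorem~\ref{thm:ages}, choose an aligned coset $X$ with
\[m:=m(X)=\mu(S)+1=\frac{d+1}2+\theta(S).\]
We write $\me$ for the average over $X$. Each coordinate $y_i$ of $y\in X$ is equidistributed over $\frac1{h_i},\frac2{h_i},\dots,1$. The function $u(y):=|y|-m$ is non-negative on $X$, and Lemma~\ref{lemma:mean} gives
\begin{equation}\label{eq:surplus}
\theta(S)=\frac12\sigma(S)-\me u.
\end{equation}
To bound $\me u$ from below we attach a number to each facet:
\[\omega_i:=\me\Big(\sum_{j\in I}\{z_j\}-m+1\ \Big|\ z_i=1\Big),\]
where the average is taken over those $z\in X$ with $z_i=1$. No interior lattice point enters this definition.

Given $p\in A$ and $y\in X$, denote by $y\ominus p$ the normal form of $y-p$, and set
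\[b_p(y):=\#\{j\colon y_j\le p_j\},\qquad b'_p(y):=\#\{j\colon y_j<p_j\}.\]

\begin{lemma}\label{lemma:borrow}
For every $p\in A$ we have
\[u(y\ominus p)=u(y)+b_p(y)-1\qquad\text{and}\qquad \omega_i=\me(u+b_p'\mid y_i=p_i).\]
In particular, $\omega_i\ge0$.
\end{lemma}

\begin{proof}
Note that $-1<y_j-p_j<1$. Thus $\langle y_j-p_j\rangle$ equals $y_j-p_j+1$ if $y_j\le p_j$, and equals $y_j-p_j$ otherwise. Summing over $j$ gives the first formula. In the same way,
\[\sum_j\{y_j-p_j\}=|y|-1+b'_p(y).\]
The second formula follows, because $y\mapsto y\ominus p$ maps $\{y\in X\colon y_i=p_i\}$ bijectively onto $\{z\in X\colon z_i=1\}$.
\end{proof}

\begin{lemma}\label{lemma:square}
We have
\[\theta(S)\le\sum_{i\in I}\frac{\frac12-\omega_i}{h_i}.\]
\end{lemma}

\begin{proof}
Fix $p\in A$, and write $b=b_p$ and $b'=b'_p$. The proportion of $y\in X$ with $y_j\le p_j$ is $p_j$, so $\me b=1$. The map $y\mapsto y\ominus p$ permutes $X$, so Lemma~\ref{lemma:borrow} gives $\me\,(u+b-1)^2=\me\, u^2$. Expanding the square and using $\me b=1$, we get
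\[\me u=\me\Big(ub+\binom b2\Big).\]
The number of indices $i$ with $y_i=p_i$ is $b-b'$, and each of these equations holds on a proportion $1/h_i$ of $X$. By Lemma~\ref{lemma:borrow},
\[\sum_i\frac{\omega_i}{h_i}=\me\big((b-b')(u+b')\big)\le\me\Big(ub+\binom b2\Big)=\me u.\]
Here we used $u\ge0$ and $(b-b')b'\le\binom b2$. Now substitute this into \eqref{eq:surplus}.
\end{proof}

The next two lemmas show that $\omega_i$ is large when two interior lattice points have the same distance from $F_i$.

\begin{lemma}\label{lemma:level}
Let $C\subset A$ be a set of points with the same $i$th coordinate. Then for each $p\in C$ we have
\[\omega_i\ge\sum_{j\in I}\big(p_j-\min_{q\in C}q_j\big).\]
\end{lemma}

\begin{proof}
Set $Y:=\{y\in X\colon y_i=p_i\}$. By Lemma~\ref{lemma:borrow}, $\omega_i$ is at least the average of $b'_p$ over $Y$. So it suffices to prove the following for all $j\in I$ and $q\in C$ with $\delta:=p_j-q_j>0$: the proportion of $y\in Y$ with $y_j<p_j$ is at least $\delta$.

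Since $p_i=q_i$, translation by $p-q$ permutes $Y$. On each orbit, $y_j$ is equidistributed over a coset of the finite subgroup of $\mr/\mz$ generated by $\delta$. A half-open arc of length $\delta$ contains exactly the proportion $\delta$ of such a coset. Apply this to the arc $[q_j,p_j)$. As $q_j>0$, every normal form whose $j$th coordinate lies on this arc satisfies $y_j<p_j$.
\end{proof}

\begin{lemma}\label{lemma:support}
Suppose that two distinct points of $A$ have the same $i$th coordinate. Then there are integers $N\ge2$ and $c\ge1$ with $Nc\ge k$, and a lattice simplex $S'$ with $1\le\dim S'<d$ and $k(S')\ge c$, such that
\[\omega_i\ge(N-1)\Big(\theta(S)+\frac12-\theta(S')\Big).\]
\end{lemma}

\begin{proof}
Consider the supports of the non-zero differences $p-q$ with $p,q\in A$ and $p_i=q_i$. Let $J$ be one that is minimal under inclusion. Then $i\notin J$, and $J$ has at least two elements because $|p-q|=0$. Partition $A$ into classes according to the coordinates outside $J$. Let $c$ be the number of classes, let $C$ be a largest class, and let $N$ be its size. Then $N\ge2$ and $Nc\ge k$. By the minimality of $J$, two distinct points of $C$ differ in every coordinate $j\in J$.

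Let $F$ be the face of $S$ with vertices $v_j$, $j\in J$. For $F$, the role of $\Lambda$ is played by the group of those elements of $\Lambda$ that are supported in $J$. Their $j$th coordinates form a group $\frac1{g_j}\mz$, and $\sigma(F)=\sum_{j\in J}1/g_j$.

The differences of points of $C$ are supported in $J$. So for $j\in J$, the $N$ numbers $p_j-\min_{q\in C}q_j$ with $p\in C$ are distinct non-negative multiples of $1/g_j$. Their average is at least $(N-1)/(2g_j)$. Averaging Lemma~\ref{lemma:level} over $p\in C$, and applying Theorem~\ref{thm:ages}~(ii) to $F$, we obtain
\[\omega_i\ge\frac{N-1}2\,\sigma(F)\ge(N-1)\,\theta(F).\]

Let $U$ be the subspace parallel to $F$ and set $S':=S/U$. This is a lattice simplex, whose vertices are the images of the $v_l$ with $l\notin J$ and the common image of the $v_j$ with $j\in J$. Hence $1\le\dim S'<d$. The image of $p\in A$ has barycentric coordinates $p_l$ (for $l\notin J$) and $\sum_{j\in J}p_j$. Different classes therefore give different interior lattice points, so $k(S')\ge c$. Finally, \eqref{eq:projection} gives $\theta(F)\ge\theta(S)+\frac12-\theta(S')$.
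\end{proof}

Before turning to the main theorem, we construct the simplex that will answer Question~\ref{question:main}~(b).

\begin{proposition}\label{prop:example}
There is a $12$-dimensional lattice simplex $R$ with $k(R)=1$, $\Vol(R)=30$ and $\mu(R)=6$.
\end{proposition}

\begin{proof}
Consider the thirteen residue classes
\[2,4\ (\mathrm{mod}\ 6),\quad 1,3,7,9\ (\mathrm{mod}\ 10),\quad 0\ (\mathrm{mod}\ 15),\quad 5,6,12,18,24,25\ (\mathrm{mod}\ 30).\]
They partition $\mz$. Indeed, the first two cover the even numbers not divisible by $3$, and the next four cover the odd numbers not divisible by $5$. The last seven cover the remaining residues $0,5,6,12,15,18,24,25$ modulo $30$.

Denote the classes by $a_i\ (\mathrm{mod}\ h_i)$, $i=0,\dots,12$. The vector $p:=(1/h_i)_i$ satisfies $|p|=1$. Put $\Lambda:=\mz^{13}+\mz p$, and let $R$ be the convex hull of the standard basis vectors, taken with respect to the affine lattice $\{y\in\Lambda\colon|y|=1\}$. Then $\Lambda$ and the $h_i$ have the same meaning for $R$ as in Section~\ref{sec:characterization}. The group $G$ is cyclic of order $30$, generated by $p$, and $\sigma(R)=1$. A positive vector $y\in\Lambda$ has $y_i\ge1/h_i$ for all $i$, so $p$ is the only interior lattice point.

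The vectors $((t-a_i)/h_i)_i$ with $t\in\mz$ form an aligned coset. When $t$ increases by one, the $i$th coordinate of the normal form increases by $1/h_i$, unless $t\equiv a_i\pmod{h_i}$, in which case it changes by $1/h_i-1$. The exception occurs for exactly one $i$. So the age is constant on this coset, and it equals $7$ by Lemma~\ref{lemma:mean}. Now Theorem~\ref{thm:ages} gives both $\mu(R)\ge6$ and $\mu(R)\le6$.
\end{proof}

\begin{theorem}\label{thm:main}
Every lattice simplex $S$ of dimension $d\ge1$ with $k\ge1$ interior lattice points satisfies
\[\mu(S)\le\frac{d-1}2+\frac1{k+1}.\]
Equality holds if and only if the lattice distances of the interior lattice points from each facet are exactly $1,2,\dots,k$, and the age is constant on some aligned coset.
\end{theorem}

\begin{proof}
We use induction on $d$. Assume that $\theta(S)\ge\frac1{k+1}$. We show that equality holds, and that the two stated conditions are satisfied. Let $r_i\ge1$ be the average of $h_ip_i$ over $p\in A$, so that
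\begin{equation}\label{eq:levels}
\sum_{i\in I}\frac{r_i}{h_i}=1.
\end{equation}
We claim that for every $i\in I$,
\begin{equation}\label{eq:local}
\frac12-\omega_i\le\frac{r_i}{k+1},
\end{equation}
and that equality is possible only if the numbers $h_ip_i$ with $p\in A$ are $1,\dots,k$.

Suppose first that these numbers are distinct, as they always are when $d=1$. Then $r_i\ge\frac{k+1}2$, with equality only if they are $1,\dots,k$. The claim follows from $\omega_i\ge0$.

Suppose next that two of them coincide, and take $N$, $c$ and $S'$ from Lemma~\ref{lemma:support}. By the induction hypothesis, $\theta(S')\le\frac1{c+1}$. Hence
\[\omega_i+\frac1{k+1}\ge\frac N{k+1}+(N-1)\Big(\frac12-\frac1{c+1}\Big).\]
Since $k\le Nc$ and $N\ge2$, the first term on the right is at least $\frac N{Nc+1}>\frac1{c+1}$. The second term is at least $\frac12-\frac1{c+1}$. Thus $\frac12-\omega_i<\frac1{k+1}$, so \eqref{eq:local} holds strictly. The claim is proved.

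Lemma~\ref{lemma:square}, together with \eqref{eq:local} and \eqref{eq:levels}, now gives
\[\theta(S)\le\sum_{i\in I}\frac{\frac12-\omega_i}{h_i}\le\frac1{k+1}\sum_{i\in I}\frac{r_i}{h_i}=\frac1{k+1}.\]
So $\theta(S)=\frac1{k+1}$, and \eqref{eq:local} is an equality for every $i$. The distances from each facet are therefore $1,\dots,k$, and \eqref{eq:levels} yields $\sigma(S)=\frac2{k+1}$. By \eqref{eq:surplus} we have $\me u=0$, so the age is constant on $X$.

Conversely, suppose that the two conditions hold. The first gives $\sigma(S)=\frac2{k+1}$. The second, by Lemma~\ref{lemma:mean} and Theorem~\ref{thm:ages}~(i), gives $\theta(S)\ge\frac12\sigma(S)=\frac1{k+1}$.
\end{proof}

\begin{corollary}\label{cor:contains}
Let $P$ be a $d$-dimensional lattice polytope with $k(P)\ge1$. If $P$ contains a lattice simplex, of any positive dimension, with $k\ge1$ lattice points in its relative interior, then $\mu(P)\le\frac{d-1}2+\frac1{k+1}$.
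\end{corollary}

\begin{proof}
Apply \eqref{eq:projection} with this simplex as $Q$, and use Theorem~\ref{thm:main} and Corollary~\ref{cor:half}.
\end{proof}

\begin{corollary}\label{cor:equality}
For every $k\ge1$ there is a lattice simplex with $k$ interior lattice points that attains the bound of Theorem~\ref{thm:main}, but is not obtained from terminal simplices and the segment $[0,k+1]$ by direct sums and translations.
\end{corollary}

\begin{proof}
Under direct sums, the dimension and the covering radius are additive, and $\Vol$ is multiplicative. Moreover, $\Vol(T_{l-1})=l$. The factorizations $30$, $2\cdot15$, $3\cdot10$, $5\cdot6$ and $2\cdot3\cdot5$ show that terminal simplices whose volumes have product $30$ have total dimension $29$, $15$, $11$, $9$ or $7$. It is never $12$. As $[0,2]$ is a translate of $T_1$, the simplex $R$ of Proposition~\ref{prop:example} settles the case $k=1$.

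For $k\ge2$, move the interior lattice point of $R$ to the origin and set $S:=R\oplus[0,k+1]$. This is a $13$-dimensional simplex with interior lattice points $(0,1),\dots,(0,k)$. It has $\Vol(S)=30(k+1)$ and $\mu(S)=6+\frac1{k+1}$. A $13$-dimensional polytope built from terminal simplices and $s$ copies of $[0,k+1]$ has covering radius $\frac{13}2-s(\frac12-\frac1{k+1})$. If it were equivalent to $S$, we would have $s=1$. The terminal summands would then have total dimension $12$, and the product of their volumes would be $30$, which is impossible.
\end{proof}

\section{Bounds for polytopes}\label{sec:polytopes}

The interior lattice points of a polytope need not lie in the relative interior of a single lattice simplex contained in it. We therefore also use simplices whose vertices merely lie on rational rays.

\begin{lemma}\label{lemma:weighted}
Let $w_0,\dots,w_s\in\mz^d$ span an $s$-dimensional subspace $U$, and let $a_0,\dots,a_s$ be positive numbers. Suppose that $Q:=\conv(w_0/a_0,\dots,w_s/a_s)$ contains the origin in its relative interior, with barycentric coordinates $\alpha_0,\dots,\alpha_s$. Then
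\[\mu(Q)\le\frac12\sum_{i=0}^s a_i(1-\alpha_i).\]
\end{lemma}

\begin{proof}
The numbers $c_i:=\alpha_i/a_i$ satisfy $\sum_i c_iw_i=0$. This relation is unique up to a scalar, so the $c_i$ are proportional to positive integers. Given $\xi=\sum_i\xi_iw_i\in U$, define the periodic function
\[f(t):=\sum_i a_i\{\xi_i-tc_i\},\qquad t\in\mr.\]
For every $t$, the point $\xi$ is congruent modulo $U\cap\mz^d$ to $\sum_i\{\xi_i-tc_i\}w_i$, which lies in $f(t)Q$. So it suffices to bound $\inf f$.

The mean value of $f$ is $\frac12\sum_i a_i$. Between its jumps, $f$ has slope $-\sum_i a_ic_i=-1$. Its $i$th summand jumps up by $a_i$, on average $c_i$ times per unit time. Set $g:=f-\inf f\ge0$. Between the jumps, $g^2$ has derivative $-2g$. At a jump, $g^2$ increases by at least the sum of the $a_i^2$ over the summands involved. Since $g^2$ is periodic, the mean value of $2g$ is at least $\sum_i c_ia_i^2=\sum_i\alpha_ia_i$. Hence $\inf f\le\frac12\sum_i a_i-\frac12\sum_i\alpha_ia_i$.
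\end{proof}

When the $w_i$ are primitive, the right-hand side in Lemma~\ref{lemma:weighted} is the bound proposed in Conjecture C of \cite{css}. We need only the case in which at most one of the $a_i$ differs from $1$.

\begin{proposition}\label{prop:collinear}
If a line contains exactly $n\ge3$ interior lattice points of a lattice polytope $P$, then $\theta(P)\le\frac1{n+1}$.
\end{proposition}

\begin{proof}
We may assume that the points are $0,e,\dots,(n-1)e$, with $e$ primitive. The line meets $P$ in the segment from $-te$ to $Le$, where $L=n-1+t'$ and $0<t,t'\le1$. Reversing the line if necessary, we may assume that $t\le t'$.

By Carath\'eodory's theorem, $-te$ is a convex combination, with positive coefficients, of affinely independent vertices $w_1,\dots,w_s$ of a facet of $P$. The hyperplane of that facet misses the origin. So these vertices are linearly independent, and their span $U$ contains $e$. The simplex $Q:=\conv(Le,w_1,\dots,w_s)\subset P$ contains the origin in its relative interior, and the barycentric coordinate belonging to $Le$ is $\alpha_0=t/(t+L)$.

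Apply Lemma~\ref{lemma:weighted} with $w_0=e$, $a_0=1/L$ and $a_1=\dots=a_s=1$. This gives
\[\theta(Q)\le\frac12\Big(\alpha_0+\frac{1-\alpha_0}L\Big)=\frac{1+t}{2(t+L)}\le\frac{1+t}{2(n-1+2t)}\le\frac1{n+1}.\]
The last inequality is equivalent to $(n-3)(1-t)\ge0$. By \eqref{eq:projection} and Corollary~\ref{cor:half} we have $\theta(P)\le\theta(Q)$.
\end{proof}

\begin{lemma}\label{lemma:two}
A $d$-dimensional lattice polytope $P$ with $k(P)\ge2$ satisfies $\theta(P)\le\frac12-\frac1{6d}$.
\end{lemma}

\begin{proof}
Choose interior lattice points $p$ and $q$ such that $e:=q-p$ is primitive. Let $L$ be the largest lattice length of a chord of $P$ parallel to $e$, and set $P':=P/\mr e$. If $L\ge3$, then \eqref{eq:projection} and Corollary~\ref{cor:half} give $\theta(P)\le\frac13$, and we are done.

Suppose that $L<3$. For each facet $F$ we have
\[\ell_F(p)+\ell_F(q)\ge2+|\ell_F(q)-\ell_F(p)|.\]
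The facets that are not parallel to $e$ cover $P'$ twice under the projection, and the image of $F$ has normalized volume $\Vol(F)\,|\ell_F(q)-\ell_F(p)|$. So averaging \eqref{eq:pyramids} over $p$ and $q$ gives
\[\Vol(P)\ge\sum_F\Vol(F)+\Vol(P').\]
By Fubini's theorem, $\Vol(P)\le dL\Vol(P')$. Hence $\sigma(P)\le1-\frac1{3d}$, and Theorem~\ref{thm:ages}~(ii) applies.
\end{proof}

\begin{theorem}\label{thm:polytopes}
Let $P$ be a $d$-dimensional lattice polytope with $k$ interior lattice points.
\begin{itemize}
\item[(i)] If $k\ge3$ and these points are collinear, then $\mu(P)\le\frac{d-1}2+\frac1{k+1}$.
\item[(ii)] If $k>4^d$ and these points are not collinear, then $\mu(P)<\frac{d-1}2$.
\end{itemize}
In particular, $\mu(P)\le\frac{d-1}2+\frac1{k+1}$ whenever $k>4^d$.
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:collinear}.

In part (ii) we have $d\ge2$. Let $n$ be the largest number of collinear interior lattice points. Two interior lattice points are congruent modulo $4\mz^d$, so $n\ge5$. Let $e$ be the direction of a line containing $n$ of them, and set $P':=P/\mr e$. Then $k(P')\ge2$ and $k(P')\ge k/n$. The line meets $P$ in a chord of lattice length greater than $n-1$, so \eqref{eq:projection} gives
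\begin{equation}\label{eq:long}
\theta(P)<\frac1{n-1}+\theta(P')-\frac12.
\end{equation}

If $P'$ has three collinear interior lattice points, then $\theta(P')\le\frac14$ by Proposition~\ref{prop:collinear}. In this case \eqref{eq:long} yields $\theta(P)<0$.

Otherwise no two interior lattice points of $P'$ are congruent modulo $2$, since their midpoint would be a third one on the same line. Thus $k(P')\le2^{d-1}$ and $n\ge k/2^{d-1}>2^{d+1}$. Consequently $n-1\ge2^{d+1}\ge6(d-1)$. Lemma~\ref{lemma:two} gives $\theta(P')\le\frac12-\frac1{6(d-1)}$, and \eqref{eq:long} again yields $\theta(P)<0$.
\end{proof}

\begin{corollary}\label{cor:finite}
For each $d$, up to affine automorphisms of $\mz^d$, at most finitely many lattice polytopes violate the inequality in Question~\ref{question:main}~(a). None of them is a simplex.
\end{corollary}

\begin{proof}
For fixed $d$ and $k\ge1$ there are only finitely many equivalence classes of $d$-dimensional lattice polytopes with $k$ interior lattice points, see \cite{hensley} and \cite{lagarias-ziegler}. Now apply Theorems~\ref{thm:polytopes} and \ref{thm:main}.
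\end{proof}

\begin{remark}
By the results above and the planar case in \cite{css}, a counterexample to Question~\ref{question:main}~(a) must have $d\ge3$ and $2\le k\le4^d$. It cannot contain a lattice simplex with $k$ lattice points in its relative interior. If $k\ge3$, its interior lattice points cannot be collinear. We do not know whether such a polytope exists. The proof of Theorem~\ref{thm:main} does not extend directly, because Lemma~\ref{lemma:level} uses barycentric coordinates with respect to one simplex in which all the interior lattice points are positive.
\end{remark}

\end{document}
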